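\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Fact}[Thm]{Fact}
\newtheorem{Problem}[Thm]{Problem}
\newtheorem{Claim}{Claim}[Thm]

\newcommand{\prf}{\noindent{\bf Proof\ \ }}
\newcommand{\qed}{\hspace*{\fill}$\Box$\par\medskip}
\newcommand{\prfC}{\noindent$\vdash$\ \ }
\newcommand{\qedC}{\hspace*{\fill}$\dashv$\par\medskip}
\newcommand{\re}{\mathord{\upharpoonright}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Fn}{\operatorname{Fn}}
\newcommand{\MAC}{\mathrm{MA}(\mathit{countable})}

\title{{\LARGE\bf Clubs everywhere}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the club principle places no restriction on the powers of
regular cardinals, even when it is demanded on all stationary sets at once.
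For every Easton function $\Phi$ in $L$ there is a cofinality preserving
generic extension in which $2^\nu=\Phi(\nu)$ for all regular $\nu$, Martin's
axiom for countable partial orderings holds, and $\clubsuit(E)$ holds for every
stationary set $E$ of limit ordinals in every regular uncountable cardinal.
No large cardinal is used. Fuchino, Shelah and Soukup had obtained the case of
$\omega_1$, with $2^{\aleph_0}=\aleph_2$, from an inaccessible cardinal.
Our forcing is a side-by-side product of Cohen forcings whose conditions carry
promises of all regular sizes.
\end{abstract}

{\footnotesize\it
\centerline{Keywords: club principle, Easton's theorem, weak Martin's axiom,
pseudo-product.}
\centerline{2020 Mathematics Subject Classification: 03E35, 03E05, 03E50.}}

\section{Carrying a club to every cardinal}

This paper is about Ostaszewski's principle $\clubsuit$ \cite{Os} and its
relation to cardinal arithmetic. Let $\lambda$ be regular and uncountable, and
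let $E\subseteq\lambda$ be a stationary set of limit ordinals.
\begin{description}
\item[$\clubsuit(E)$:] {\it There is a sequence $(x_\delta)_{\delta\in E}$,
with $x_\delta$ cofinal in $\delta$ and of order type $\cf\delta$, such that
every unbounded $A\subseteq\lambda$ includes $x_\delta$ for some
$\delta\in E$.}
\end{description}
There are then stationarily many such $\delta$: given a club set, thin out
$A$ so that all its limit points belong to that set. We shall say that
{\em $\clubsuit$ holds everywhere} if $\clubsuit(E)$ holds for all such
$\lambda$ and $E$. The same demand on $\Diamond$ implies GCH.

Shelah \cite{Sh} proved that $\clubsuit$ on $\omega_1$ is consistent with
$\neg$CH. Fuchino, Shelah and Soukup \cite{FSS} introduced the pseudo-product
of Cohen forcings, which gives a large continuum, Martin's axiom for countable
partial orderings, denoted $\MAC$, and $\clubsuit(E)$ for the stationary sets
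$E\subseteq\omega_1$ of the ground model. To reach the new stationary sets as
well, they used an iteration of inaccessible length. Their main theorem
\cite[Theorem 5.6]{FSS} gives, from an inaccessible cardinal, a model of
$\MAC$ in which $\clubsuit(E)$ holds for every stationary set $E$ of countable
limit ordinals. The continuum is $\aleph_2$ in that model. They asked whether
the inaccessible is needed, and whether the continuum can be larger
\cite[Problem 5.7]{FSS}.

Later work on $\omega_1$ has combined $\clubsuit$ with large cardinal
invariants of the continuum: Brendle \cite{Br} did so for
$\mathrm{cov}(\mathcal N)$, and Garti and Shelah \cite{GS} for
$\mathrm{add}(\mathcal M)$. Above $\omega_1$, Baumgartner
\cite[Theorem 6.7]{Ba} (see also \cite{Pe}) obtained the weaker stick
principle at $\kappa^+$ together with $2^\kappa>\kappa^+$, for one given
regular $\kappa$. Garti \cite{Ga} obtained $\clubsuit$ at $\kappa^+$ with
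$\mathfrak s_\kappa>\kappa^+$ for a supercompact $\kappa$. The abstract of
\cite{Br} also announces an appendix solving a problem from \cite{FSS}. We
have not been able to consult that appendix, and so we claim no priority for
the part of our result which concerns $\omega_1$ alone.

Here all regular cardinals are treated simultaneously. An {\em Easton
function} is a definable, non-decreasing map $\Phi$ from the regular
cardinals to the cardinals with $\cf\Phi(\nu)>\nu$ for all $\nu$. We prove the
following form of Easton's theorem \cite{Ea} (Theorem~\ref{main}).
\begin{quote}\it
If $V=L$ and $\Phi$ is an Easton function, then in some cofinality preserving
generic extension $\clubsuit$ holds everywhere, $\MAC$ holds, and
$2^\nu=\Phi(\nu)$ for every regular $\nu$.
\end{quote}
In particular no inaccessible is needed in the theorem of \cite{FSS}, and the
continuum can be any cardinal of uncountable cofinality
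(Corollary~\ref{cont}). The restrictions on $\Phi$ are necessary in ZFC.
Moreover, if CH fails, $\MAC$ cannot be strengthened to Martin's axiom for
$\Fn(\omega_1,2)$, by \cite[Fact 1.3]{FSS}.

In the pseudo-product of \cite{FSS}, a condition has countable support and
promises that only finitely many coordinates in this support will be changed.
To guess at ordinals of cofinality $\omega_1$ we have to amalgamate $\aleph_1$
conditions. If we merely enlarge the supports, then $\Fn(\omega_1,2)$ splits
off as a factor, and this destroys all earlier $\clubsuit$-sequences on
$\omega_1$. We therefore let a condition make many promises, of all regular
sizes. A promise on a set of size $\nu$ allows fewer than $\nu$ changes there,
and making a new, smaller promise counts as a change. The forcing is defined
in Section~\ref{s2}. Section~\ref{s3} shows that it has a closed
``horizontal'' ordering at every level. The idea of such an ordering, and of a
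fusion through all small changes of a frozen part, comes from
\cite[Lemmas 2.7 and 5.2]{FSS}. Cardinal arithmetic is computed in
Section~\ref{s4}, and the $\clubsuit$-sequences are constructed in
Section~\ref{s5}.

\section{Framed products of Cohen forcings}\label{s2}

From now on the ground model satisfies $V=L$. Regular cardinals are infinite,
and $q\le p$ means that $q$ is stronger than $p$.

A {\em coordinate} is a pair $i=(\tau,\alpha)$, where $\tau$ is regular and
$\alpha$ is an ordinal. We call $\tau(i)=\tau$ the {\em type} of $i$. For a
class $X$ of coordinates, $X_{\le\nu}$ and $X_{<\nu}$ consist of its members
of type $\le\nu$ and $<\nu$ respectively. We only consider definable $X$ for
which each $X_{\le\nu}$ is a set. A reader interested only in the continuum
may take $X=\{\omega\}\times\kappa$ and ignore the types.

A {\em frame} on $X$ is a set $F$ of subsets of $X$ such that
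\begin{itemize}
\item[F1)] each $a\in F$ has regular cardinality, and $a\subseteq X_{\le|a|}$;
\item[F2)] $|\{a\in F: i\in a,\ |a|<\nu\}|<\nu$ for each $i\in X$ and each
regular $\nu$.
\end{itemize}
The union of two frames is a frame. For regular $\nu$, a set $b$ is
{\em $\nu$-bounded for $F$} if $b\subseteq X_{\le\nu}$ and all but fewer than
$\nu$ points of $b$ are covered by finitely many (possibly no) members of $F$
of size $\nu$. These sets form an ideal, and they have size at most $\nu$. Let
\[
\cC(F)=\{b : |b|\mbox{ is regular and $b$ is $|b|$-bounded for $F$}\}.
\]

A {\em condition} is a pair $p=(t^p,\cC^p)$ with the following properties.
First, $t^p$ assigns to each $i\in X$ a sequence $t^p(i)\in{}^{<\tau(i)}2$.
Only a set of these sequences are non-empty, and only those are recorded, so
that $p$ is a set. Second, $\cC^p=\cC(F)$ for some frame $F$. We say that $F$
{\em generates} $p$, and we call the members of $\cC^p$ the {\em promises} of
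$p$. A set $b\subseteq X_{\le\nu}$ is $\nu$-bounded for $F$ exactly when
either $|b|<\nu$, or $|b|=\nu$ and $b\in\cC^p$. So we may speak of sets which
are {\em $\nu$-bounded for $p$}.

For $Y\subseteq X$ let $p\re Y=(t^p\re Y,\{b\in\cC^p:b\subseteq Y\})$. This is
a condition on $Y$, generated by $\{a\cap Y:a\in F,\ |a\cap Y|=|a|\}$. We say
that $p$ and $q$ {\em agree on} $Y$ if $p\re Y=q\re Y$.

The {\em framed product} $P_X$ consists of all conditions on $X$, with
$q\le p$ if and only if
\begin{itemize}
\item[O1)] $t^q(i)\supseteq t^p(i)$ for all $i\in X$, and
$\cC^q\supseteq\cC^p$;
\item[O2)] for each $a\in\cC^p$ there is $e\subseteq a$ with $|e|<|a|$ such
that $p$ and $q$ agree on $a\setminus e$.
\end{itemize}
This is a partial ordering. For a single coordinate $i$, $P_{\{i\}}$ is the
Cohen forcing ${}^{<\tau(i)}2$.

\begin{Lemma}\label{product}
{\rm a)} If $p$ and $q$ agree on $Y$ and on $Y'$, they agree on $Y\cup Y'$.
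Hence it suffices to check {\rm O2)} for the members of a frame generating
$p$.\\
{\rm b)} For $Y\subseteq X$, the map $p\mapsto(p\re Y,\,p\re(X\setminus Y))$
is an isomorphism from $P_X$ onto $P_Y\times P_{X\setminus Y}$.
\end{Lemma}
\prf A set $b$ of regular size belongs to $\cC^p$ if and only if both
$b\cap Y$ and $b\setminus Y$ are $|b|$-bounded for $p$. This gives a), and
shows that the map in b) is one-to-one. It is onto, since we can take the
union of two generating frames. It clearly preserves the ordering.
Conversely, suppose that both restrictions of $q$ extend those of $p$. Then
O1) holds. If $a\in\cC^p$, then $p$ and $q$ agree on each of $a\cap Y$ and
$a\setminus Y$ after the removal of fewer than $|a|$ points. So O2) follows
from a).\qed

We write $(r,s)\mapsto r\oplus s$ for the inverse of this isomorphism.

\begin{Lemma}\label{agree}
Let $F$ generate $p$.\\
{\rm a)} Suppose that $F'\supseteq F$ generates $q$, that $U$ is
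$\nu$-bounded for $p$, and that $t^p\re U=t^q\re U$. If no member of
$F'\setminus F$ of size $<\nu$ meets $U$, then $p$ and $q$ agree on $U$.\\
{\rm b)} Let $F^*$ be a frame such that, for each regular $\nu$, the members
of $F^*$ of size $<\nu$ cover fewer than $\nu$ points. Then
$q=(t^p,\cC(F\cup F^*))$ extends $p$. If all members of $F^*$ have size
$\ge\theta$, then $q$ agrees with $p$ on every set which is $\theta$-bounded
for $p$.
\end{Lemma}
\prf a): Let $b\in\cC^q$ and $b\subseteq U$. If $|b|=\nu$, then $b\in\cC^p$
because $U$ is $\nu$-bounded for $p$. If $|b|<\nu$, then the members of $F'$
of size $|b|$ which meet $b$ belong to $F$, and again $b\in\cC^p$.

b): For $a\in\cC^p$, remove from $a$ the points covered by members of $F^*$
of size $<|a|$, and apply a) to what is left. The last assertion is also an
instance of a).\qed

\begin{Lemma}\label{count}
Let $\theta$ be regular.\\
{\rm a)} If $e\subseteq X_{\le\theta}$ and $|e|<\theta$, then
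$|P_e|\le\theta$. If moreover $\theta$ is inaccessible and
$e\subseteq X_{<\theta}$, then $|P_e|<\theta$.\\
{\rm b)} If $Z$ is $\theta$-bounded for $p$, then $p\re Z$ has at most
$\theta$ extensions in $P_Z$.
\end{Lemma}
\prf By F2) a frame on $e$ has at most $|e|$ members, and it is empty if $e$
is finite. So there are at most $2^{|e|}$ frames on $e$, and a) follows from
GCH. An extension $r$ of $p\re Z$ agrees with $p$ on $Z\setminus e$ for some
$e\in[Z]^{<\theta}$. It is determined by $e$ and $r\re e$. Since
$\theta^{<\theta}=\theta$, we obtain b).\qed

\section{Horizontal extensions and fusion}\label{s3}

In this section we fix regular cardinals $\theta$ and $\rho$ such that
\[
\rho=\theta^+\qquad\mbox{or}\qquad\rho=\theta\mbox{ is a Mahlo cardinal.}
\]
In both cases a regular cardinal below $\rho$ is at most $\theta$, and one
above $\theta$ is at least $\rho$. Put $X^-=X_{<\rho}$ and
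$\nu^*=(|X^-|+\rho)^+$, and let $\Gamma$ be the set of regular cardinals in
$[\rho,\nu^*]$. A set $W$ is {\em admissible for $p$} if $W\subseteq X^-$,
$|W|<\rho$, and $W$ is $\theta$-bounded for $p$.

A {\em ranking} of a frame $F$ on $X^-$ is a function
$\sigma:X^-\to\{0\}\cup\Gamma$ such that
\begin{itemize}
\item[R1)] $|\{i:\sigma(i)<\nu\}|<\nu$ for every $\nu\in\Gamma$;
\item[R2)] for each $a\in F$, either $\sigma$ is constant on $a$, or
$\sigma(i)\le|a|$ for all $i\in a$.
\end{itemize}
Note that $\sigma$ is constant on every $a\in F$ of size $<\rho$. A
{\em marked condition} is a triple $m=(p,F,\sigma)$ such that $p\in P_X$, $F$
generates $p\re X^-$, $\sigma$ is a ranking of $F$, and
\begin{itemize}
\item[R3)] each fibre $\sigma^{-1}\{\nu\}$ is $\max(\nu,\theta)$-bounded for
$p$.
\end{itemize}
We write $p_m$ for $p$. The {\em core} of $m$ is $Z(m)=\sigma^{-1}\{0\}$. It
is admissible for $p$. Every condition can be marked, by taking $\sigma$
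constant with value $\nu^*$.

Suppose that $(p,F,\sigma)$ satisfies all these requirements except R3). By
R1), the fibre $\sigma^{-1}\{\nu\}$ has size at most $\max(\nu,\theta)$. Let
$F^*$ consist of the fibres which attain this size. These are pairwise
disjoint, and by R1) Lemma~\ref{agree}\,b) applies to $F^*$. Adding $F^*$ to
the promises of $p$ thus gives a marked condition $(p',F\cup F^*,\sigma)$,
where $p'\le p$ and $p'$ agrees with $p$ on every set which is
$\theta$-bounded for $p$. We call this operation {\em sealing}.

For marked conditions, put $(p',F',\sigma')\le_h(p,F,\sigma)$ if $p'\le p$,
$F'\supseteq F$, $\sigma'\le\sigma$ pointwise, and
\begin{itemize}
\item[H)] whenever $\sigma'(i)=\sigma(i)$, we have $t^{p'}(i)=t^p(i)$, and
every $a\in F'\setminus F$ containing $i$ has size at least
$\max(\sigma(i),\theta)$.
\end{itemize}
So a coordinate can only be changed at the price of lowering its rank. The
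relation $\le_h$ is reflexive and transitive. If $m'\le_h m$, then
$Z(m)\subseteq Z(m')$, and $p_{m'}$ agrees with $p_m$ on $Z(m)$ by
Lemma~\ref{agree}\,a).

\begin{Lemma}\label{closed}
Every $\le_h$-decreasing sequence of limit length $\gamma<\rho$ has a lower
bound whose core is the union of the cores.
\end{Lemma}
\prf Let the sequence be $m_\xi=(p_\xi,F_\xi,\sigma_\xi)$, $\xi<\gamma$. Put
\[
t(i)=\bigcup_\xi t^{p_\xi}(i),\quad \cC=\bigcup_\xi\cC^{p_\xi},\quad
F=\bigcup_\xi F_\xi,\quad \sigma(i)=\min_\xi\sigma_\xi(i).
\]
We first show that $p=(t,\cC)$ is a condition. If $i\in X^-$, then
$\sigma_\xi(i)$ is eventually constant, and by H) so is $t^{p_\xi}(i)$. If
$i\notin X^-$, then $\gamma<\tau(i)$. In either case
$t(i)\in{}^{<\tau(i)}2$.

Let $F^+_\xi$ generate $p_\xi\re(X\setminus X^-)$, and let
$F^+=\bigcup_\xi F^+_\xi$. We check F2) for $F\cup F^+$. For $\nu>\theta$ it
holds because $\gamma<\nu$. Let $\nu\le\theta$. The members of $F^+$ have size
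$\ge\rho$ and play no role. If $\sigma_\xi(i)=\sigma(i)$, then by H) the
members of $F$ of size $<\nu$ containing $i$ already belong to $F_\xi$. So
$F\cup F^+$ is a frame. Finitely many of its members always lie in a single
$\cC^{p_\xi}$, and hence $\cC(F\cup F^+)=\cC$.

Next we check O2) for $p\le p_\xi$. Let $a\in F_\xi\cup F_\xi^+$. If
$|a|\ge\rho$, take the union $e$ of the exceptional subsets of $a$ given by
$p_\eta\le p_\xi$ for $\xi<\eta<\gamma$. Then $|e|<|a|$, and $p$ agrees with
$p_\xi$ on $a\setminus e$. If $|a|<\rho$, then $a\in F_\xi$, and $\sigma_\eta$
is constant on $a$ for every $\eta\ge\xi$. So there is $\eta\ge\xi$ with
$\sigma_\eta\re a=\sigma\re a$. Since $|a|\le\theta$, H) and
Lemma~\ref{agree}\,a) show that $p$ agrees with $p_\eta$ on $a$. Now use
$p_\eta\le p_\xi$.

The function $\sigma$ satisfies R1) because $\gamma<\rho$. For $a\in F_\xi$,
either $\sigma_\eta\le|a|$ on $a$ for some $\eta\ge\xi$, or all these
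$\sigma_\eta$ are constant on $a$. This gives R2). Seal $(p,F,\sigma)$. A
fibre added in this way which contains $i$ has size $\max(\sigma(i),\theta)$,
so the result satisfies H) with respect to each $m_\xi$.\qed

The next lemma says that any extension which leaves the core alone can be
absorbed into a horizontal one. The Skolem hulls in its proof are used much as
in distributivity arguments for class forcing (cf.\ \cite{Fr}).

\begin{Lemma}\label{extend}
Let $m=(p,F,\sigma)$ be marked, let $q\le p$ agree with $p$ on $Z(m)$, and let
$W$ be admissible for $q$. Then there is $m'\le_h m$ such that $p_{m'}\le q$,
$W\subseteq Z(m')$, and $p_{m'}$ agrees with $q$ on $W$.
\end{Lemma}
\prf Let $F_q$ generate $q\re X^-$. Put $e_0=\emptyset$. For $\nu\in\Gamma$
use R3) to choose $e_\nu\subseteq\sigma^{-1}\{\nu\}$ of size $<\nu$ such that
$p$ and $q$ agree on $\sigma^{-1}\{\nu\}\setminus e_\nu$.

Fix a large regular $\chi$ and a well-ordering $<_\chi$ of $H(\chi)$. For
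$\nu\in\Gamma$ let $N_\nu$ be the smallest elementary submodel of
$(H(\chi),\in,<_\chi)$ which contains $X^-$, $\sigma$, $F$, $F_q$, $W$ and
$(e_\gamma)_{\gamma\in\Gamma}$ as elements, and which satisfies
\[
x\in N_\nu\mbox{ and }|x|<\nu\quad\Longrightarrow\quad x\subseteq N_\nu.
\]
These models increase with $\nu$. Since $\nu$ is regular and uncountable,
$|N_\nu|<\nu$. Also $X^-\subseteq N_{\nu^*}$.

\begin{Claim}\label{hull}
Let $\nu\in\Gamma$.\\
{\rm a)} If $\nu>\rho$, then
$N_\nu=\bigcup\{N_{\gamma^+}:\gamma\in\Gamma\cap\nu\}$.\\
{\rm b)} If $(K_\gamma)_{\gamma\in\Gamma}\in N_\nu$ is $\subseteq$-increasing
and $|K_\gamma|<\gamma$ for all $\gamma$, then $K_\nu\subseteq N_\nu$.
\end{Claim}
\prfC a): The union $N$ is an elementary submodel included in $N_\nu$. Let
$x\in N$ and $|x|<\nu$. We must show that $x\subseteq N$. This is clear if
$|x|\le\gamma$ for some $\gamma\in\Gamma\cap\nu$. Otherwise $|x|$ is a
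singular cardinal above $\rho$. Then $x$ is the union of a family in $N$ of
fewer than $|x|$ sets, each of size $<|x|$. The first case applies to the
family and then to its members.

b): Let $\gamma\le\nu^*$ be the least ordinal $\ge\nu$ in $N_\nu$. If
$\cf\gamma<\gamma$, then $\cf\gamma<\nu$, so $N_\nu\cap\gamma$ is cofinal in
$\gamma$. This forces $\gamma=\nu$, contrary to the regularity of $\nu$. Hence
$\gamma\in\Gamma$ and $K_\gamma\in N_\nu$. Now
$|K_\gamma|\in N_\nu\cap\gamma\subseteq\nu$, and so
$K_\nu\subseteq K_\gamma\subseteq N_\nu$.\qedC

For $i\in X^-$ put $\sigma'(i)=0$ if $i\in N_\rho$. Otherwise let $\sigma'(i)$
be the least $\gamma\in\Gamma\cap\nu^*$ with $i\in N_{\gamma^+}$. By
Claim~\ref{hull}\,a) this is well defined, and
\[
\{i:\sigma'(i)<\nu\}=X^-\cap N_\nu\qquad\mbox{for all }\nu\in\Gamma.
\]
So $\sigma'$ satisfies R1), and it vanishes on $W$. Applying
Claim~\ref{hull}\,b) to $K_\gamma=\{i:\sigma(i)<\gamma\}\cup e_\gamma$, we see
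that $\sigma'\le\sigma$, and that $\sigma'<\sigma$ on every $e_\nu$.

\begin{Claim}
$\sigma'$ is a ranking of $F\cup F_q$.
\end{Claim}
\prfC If R2) fails for $a\in F\cup F_q$, there are $i,j\in a$ such that
$\nu=\sigma'(j)$ exceeds both $\sigma'(i)$ and $|a|$. Then $i\in N_\nu$. By
F2), Claim~\ref{hull}\,b) applies to
$K_\gamma=\{b\in F\cup F_q:i\in b,\ |b|<\gamma\}$, and gives $a\in N_\nu$.
Hence $j\in N_\nu$, that is, $\sigma'(j)<\nu$. This is a contradiction.\qedC

It remains to choose a frame for $q\re X^-$ which respects H). For $a\in F_q$
let
\[
a^-=\{i\in a:\sigma'(i)=\sigma(i)\mbox{ and }|a|<\max(\sigma(i),\theta)\}.
\]
If $a^-\ne\emptyset$, then $\sigma'$ is constant on $a$ by R2), say with value
$\nu$. Then $a^-\subseteq\sigma^{-1}\{\nu\}\setminus e_\nu$, so $p$ and $q$
agree on $a^-$. Thus $a^-$, being $|a|$-bounded for $q$, is $|a|$-bounded for
$F$. It follows that the frame
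\[
F_1=F\cup\{a\setminus a^-:a\in F_q,\ |a\setminus a^-|=|a|\}
\]
generates $q\re X^-$. Clearly $\sigma'$ is a ranking of $F_1$. Let $m'$ be
obtained by sealing $(q,F_1,\sigma')$.

To verify H), suppose that $\sigma'(i)=\sigma(i)=\nu$. Then $i\notin e_\nu$,
so $t^q(i)=t^p(i)$. A new member of the frame which contains $i$ is either a
fibre of size $\max(\nu,\theta)$, or a set $a\setminus a^-$ of size $|a|$. In
the latter case $|a|\ge\max(\nu,\theta)$ because $i\notin a^-$. Finally,
sealing does not alter $q$ on $W$.\qed

We now describe the construction of a {\em fusion sequence} below a given
condition $p$. This is a $\le_h$-decreasing sequence $(m_\eta)_{\eta<\theta}$.
We write $p_\eta=p_{m_\eta}$ and $Z_\eta=Z(m_\eta)$. We start with $p_0=p$ and
use Lemma~\ref{closed} at limit stages.

A {\em task} available at stage $\eta$ is a triple $(e,s,\xi)$, where
$e\in[Z_\eta]^{<\theta}$, $s\in P_e$, $s\le p_\eta\re e$ and $\xi<\theta$. By
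Lemma~\ref{count} there are at most $\theta$ of these. They remain available
at all later stages, since the condition on $Z_\eta$ no longer changes. By the
usual bookkeeping, we treat one available task $(e,s,\xi_\eta)$ at each stage
$\eta$, in such a way that every task available at a stage is treated at that
stage or a later one. The task is treated as follows. Put
\[
u_\eta=s\oplus p_\eta\re(X\setminus e).
\]
We are free to choose any $v_\eta\le u_\eta$ and any set $W_\eta$ admissible
for $v_\eta$. If $W_\eta$ is not specified, it is empty. Then $m_{\eta+1}$ is
obtained by applying Lemma~\ref{extend} to $m_\eta$, the condition
$p_\eta\re Z_\eta\oplus v_\eta\re(X\setminus Z_\eta)$, and the set
$W_\eta\setminus Z_\eta$.

\begin{Lemma}\label{fusion}
For every fusion sequence below $p$ there are a regular $\kappa$, a condition
$q\le p$ and a set $Z$ as follows. If $\rho=\theta^+$ then $\kappa=\theta$,
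and otherwise $\kappa<\theta$. The set $Z$ is $\kappa$-bounded for $q$, and
$q\re(X\setminus Z)\le v_\eta\re(X\setminus Z)$ for all $\eta<\kappa$. For all
$r\le q$ and $\xi<\kappa$ there is $\eta<\kappa$ with $\xi_\eta=\xi$ such that
\begin{itemize}
\item[{\rm a)}] $r\le u_\eta$, and $r$ agrees with $u_\eta$ on $Z_\eta$;
\item[{\rm b)}] $r\re(X\setminus Z_\eta)\le v_\eta\re(X\setminus Z_\eta)$;
\item[{\rm c)}] $r$ agrees with $v_\eta$ on $W_\eta\setminus Z_\eta$.
\end{itemize}
In particular, $\{v_\eta:\eta<\kappa,\ \xi_\eta=\xi\}$ is predense below $q$.
\end{Lemma}
\prf If $\rho=\theta^+$, let $q$ and $Z$ be the condition and the core of the
lower bound given by Lemma~\ref{closed}.

Suppose that $\rho=\theta$ is Mahlo. By Lemma~\ref{count}\,a), the following
holds for club many $\kappa<\theta$: for each $\eta<\kappa$ we have
$|Z_\eta|<\kappa$ and $Z_\eta\subseteq X_{<\kappa}$, and each task $(e,s,\xi)$
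available at $\eta$ with $\xi\le\eta$ is treated at a stage in
$[\eta,\kappa)$. Choose such a $\kappa$ which is regular, and let
$Z=Z_\kappa$. If $|Z|<\kappa$, let $q=p_\kappa$. Otherwise obtain $q$ from
$p_\kappa$ by adding the promise $Z$, using Lemma~\ref{agree}\,b).

In both cases $Z=\bigcup_{\eta<\kappa}Z_\eta$ is $\kappa$-bounded for $q$. For
each $\eta<\kappa$, the condition $q$ extends $p_\eta$ and agrees with it on
$Z_\eta$. Also
$q\re(X\setminus Z_\eta)\le p_{\eta+1}\re(X\setminus Z_\eta)\le
v_\eta\re(X\setminus Z_\eta)$.

Let $r\le q$ and $\xi<\kappa$. Choose $e\in[Z]^{<\kappa}$ such that $r$ and
$q$ agree on $Z\setminus e$. Choose $\eta_0<\kappa$ with
$e\subseteq Z_{\eta_0}$ and $\xi\le\eta_0$. The task $(e,r\re e,\xi)$ is
available at $\eta_0$, so it is treated at some $\eta\in[\eta_0,\kappa)$. Then
a) and b) hold. On $W_\eta\setminus Z_\eta\subseteq Z_{\eta+1}\setminus e$ the
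conditions $r$, $q$, $p_{\eta+1}$ and $v_\eta$ all agree, which gives c).
Finally, $v_\eta\re Z_\eta\oplus r\re(X\setminus Z_\eta)$ extends both $r$ and
$v_\eta$.\qed

\section{Cardinal arithmetic in the extension}\label{s4}

For a $P_X$-generic $G$ and $Z\subseteq X$ in $V$, we write $G\re Z$ for
$\{p\re Z:p\in G\}$. In this section Lemma~\ref{fusion} is used with
$\rho=\theta^+$.

\begin{Prop}\label{set}
Let $X$ be a set, $G$ a $P_X$-generic filter, and $\theta$ regular in $V$.\\
{\rm a)} The range of each function from $\theta$ to the ordinals in $V[G]$ is
covered by a set of size $\le\theta$ in $V$. Hence $P_X$ preserves
cofinalities.\\
{\rm b)} Each subset of $\theta$ in $V[G]$ belongs to $V[G\re Z]$ for some
$Z\in V$ which is $\theta$-bounded for a condition in $G$.\\
{\rm c)} Let $Q\in V$ be a non-empty preordering in which, in $V$, decreasing
sequences of length $<\theta$ have lower bounds. If
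$(D_\xi)_{\xi<\theta}\in V[G]$ is a sequence of dense subsets of $Q$, then
some decreasing sequence $(y_\eta)_{\eta<\theta}\in V$ meets every $D_\xi$.
\end{Prop}
\prf In each case we build a fusion sequence below an arbitrary condition
which forces the hypothesis, and obtain $q$ and $Z$ from Lemma~\ref{fusion}.
By genericity we may assume that $q\in G$. Then for each $\xi<\theta$ there is
$\eta$ with $\xi_\eta=\xi$ and $v_\eta\in G$.

a): Let $v_\eta$ decide the value of the function at $\xi_\eta$. The decided
values cover the range. So no regular cardinal above $\theta$ acquires
cofinality $\theta$.

b): Let $v_\eta$ decide whether $\xi_\eta$ belongs to the subset. Since
$q\re(X\setminus Z)\le v_\eta\re(X\setminus Z)$, we have $v_\eta\in G$ if and
only if $v_\eta\re Z\in G\re Z$.

c): At stage $\eta$ choose $v_\eta\le u_\eta$ and a lower bound $y_\eta$ of
$(y_\zeta)_{\zeta<\eta}$ such that
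$v_\eta\Vdash y_\eta\in\dot D_{\xi_\eta}$.\qed

A class forcing is {\em pretame} if, for each condition $p$ and each definable
set-indexed sequence of dense classes, there are $q\le p$ and a sequence of
subsets of these classes, each predense below $q$. A pretame forcing satisfies
the forcing theorem and preserves the axioms of ZF other than the power set
axiom \cite[Section 2.2]{Fr}.

\begin{Prop}\label{class}
Let $X$ be a set or a proper class, and let $G$ be $P_X$-generic. Then $V[G]$
is a model of {\rm ZFC} with the same cofinalities as $V$. For regular
$\theta$, all its subsets of $\theta$ belong to $V[G\re X_{\le\theta}]$.
\end{Prop}
\prf The results of Section~\ref{s3} hold for proper classes $X$, since $X^-$
and all marked conditions are sets, and $V$ has a definable well-ordering.
Given dense classes $D_\xi$, $\xi<\theta$, choose $v_\eta\in D_{\xi_\eta}$ in
a fusion sequence. Lemma~\ref{fusion} then shows that $P_X$ is pretame.

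Every name involves only a set of coordinates. So $V[G]$ is the union of the
models $V[G\re X_{\le\nu}]$, which are set-generic extensions by
Lemma~\ref{product}. Thus every set in $V[G]$ can be well-ordered. The
assertions on cofinalities and on subsets of $\theta$ follow from
Proposition~\ref{set}, and the latter gives the power set axiom.\qed

\begin{Prop}\label{arith}
Suppose that $X$ has $\kappa$ coordinates of type $\theta$, that
$|X_{\le\theta}|=\kappa$, and that $\cf\kappa>\theta$. Then $P_X$ forces
$2^\theta=\kappa$. If $\theta=\omega$, it also forces $\MAC$.
\end{Prop}
\prf By Proposition~\ref{class} we may assume that $X=X_{\le\theta}$. For $i$
of type $\theta$ let $c_i=\bigcup_{p\in G}t^p(i)\in{}^\theta2$. By
Lemma~\ref{product}, $c_i$ is generic for ${}^{<\theta}2$ over
$V[G\re(X\setminus\{i\})]$. Hence $2^\theta\ge\kappa$.

There are at most $\kappa^\theta=\kappa$ sets $Z$ as in
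Proposition~\ref{set}\,b). By Lemma~\ref{count}\,b), each $V[G\re Z]$ is an
extension by a forcing of size $\le\theta$, and so has only $\theta^+$ subsets
of $\theta$. Hence $2^\theta\le\kappa$.

Let $\theta=\omega$. For $\MAC$ it is enough to consider the partial ordering
${}^{<\omega}2$. Suppose that fewer than $\kappa$ dense subsets of it are
given in $V[G]$. Each lies in $V[G\re Z]$ for some countable $Z$. Choose
$i\in X$ outside all these sets $Z$. Then $c_i$ meets each of the dense
sets.\qed

\section{Club sequences in framed products}\label{s5}

We shall place a given stationary set $E$ in a small intermediate extension,
where $\Diamond(E)$ holds, and turn the $\Diamond(E)$-sequence into one which
survives the rest of the forcing. The first lemma says that large elements can
be forced into an unbounded set without touching the core.

\begin{Lemma}\label{stable}
Let $X$ be a set and $\lambda$ regular. Suppose that either
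$\rho=\theta^+\le\lambda$, or $\rho=\theta=\lambda$ is Mahlo. Let $\dot A$ be
a $P_X$-name for an unbounded subset of $\lambda$. Then there are densely many
$p^*\in P_X$ with the following property:
\begin{itemize}
\item[$(\dagger)$] if $v\le p^*$, $W$ is admissible for $v$, and
$\alpha<\lambda$, then there are $r\le v$ and $\beta\ge\alpha$ such that $r$
agrees with $v$ on $W$ and $r\Vdash\beta\in\dot A$.
\end{itemize}
\end{Lemma}
\prf Call $v$ {\em bad} if there are $W$ admissible for $v$ and
$\alpha<\lambda$ for which no such $r$ and $\beta$ exist. If the lemma fails,
the bad conditions are dense below some $p$.

Build a fusion sequence below $p$ as follows. If there is a bad $v\le u_\eta$
which agrees with $u_\eta$ on $Z_\eta$, let $v_\eta$ be one, with witnesses
$W_\eta$ and $\alpha_\eta$. Otherwise put $v_\eta=u_\eta$, $W_\eta=\emptyset$
and $\alpha_\eta=0$. Take $\kappa$ and $q$ from Lemma~\ref{fusion}. Since
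$\kappa<\lambda$, we can find $\beta\ge\sup_{\eta<\kappa}\alpha_\eta$ and
$r\le q$ with $r\Vdash\beta\in\dot A$. Extending $r$, we may assume that it is
bad.

Let $\eta<\kappa$ satisfy a)--c) of Lemma~\ref{fusion} for $r$. By a), the
condition $r$ shows that the first alternative occurred at stage $\eta$. Hence
$v_\eta$ agrees with $u_\eta$, and so with $r$, on $Z_\eta$. By b) and c), we
have $r\le v_\eta$, and $r$ agrees with $v_\eta$ on $W_\eta$. This contradicts
the choice of $W_\eta$ and $\alpha_\eta$.\qed

The following relativization of Jensen's theorem \cite{Je} is well known. We
recall the argument.

\begin{Fact}\label{diamond}
Suppose that $\lambda$ is regular and uncountable in $L[A]$, where
$A\subseteq\lambda$. Then, in $L[A]$, $\Diamond(E)$ holds for every stationary
set $E\subseteq\lambda$ of limit ordinals.
\end{Fact}
\prf Work in $L[A]$. By recursion on $\delta\in E$, let $(D_\delta,C_\delta)$
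be the least pair in the canonical well-ordering of $L[A\cap\delta]$ such that
$D_\delta\subseteq\delta$, $C_\delta$ is club in $\delta$, and
$D_\delta\cap\gamma\ne D_\gamma$ for all $\gamma\in C_\delta\cap E$. If there
is no such pair, let $D_\delta=\emptyset$.

Suppose that $(D_\delta)_{\delta\in E}$ is not a $\Diamond(E)$-sequence, and
let $(D,C)$ be the least counterexample in $L[A]$. For a large regular $\chi$,
take $M\prec(L_\chi[A],\in,A)$ containing all these objects, with
$M\cap\lambda=\delta\in E$. Then $\delta\in C$. The transitive collapse of $M$
has the form $L_\beta[A\cap\delta]$, which is an initial segment of the
canonical well-ordering of $L[A\cap\delta]$. By elementarity
$(D_\delta,C_\delta)=(D\cap\delta,C\cap\delta)$, a contradiction.\qed

Lemma~\ref{closed} only applies to sequences in the ground model. The next
lemma provides ground model sets within which such sequences can be built. It
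has real content only at successors of singular cardinals.

\begin{Lemma}\label{traces}
Let $Z$ be a set of coordinates, $H$ a $P_Z$-generic filter, and
$\theta<\lambda$ regular. Let $g:({}^{<\theta}\lambda)^V\to\lambda$ be in $V$,
and let $f:\lambda\times\lambda\to\lambda$ be in $V[H]$. Then there is a club
subset of $\lambda$ in $V[H]$ such that each of its points $\delta$ of
cofinality $\theta$ has a cofinal subset $U\in V$ closed under $f$ and $g$.
\end{Lemma}
\prf If $|\alpha|^{<\theta}<\lambda$ in $V$ for all $\alpha<\lambda$, take the
club of all $\delta$ closed under $f$ and under
$\alpha\mapsto\sup g[{}^{<\theta}\alpha]$, and let $U=\delta$. Otherwise, by
GCH, $\lambda=\mu^+$ with $\cf\mu<\theta<\mu$.

We make the following choices in $V$. Let $(\mu_k)_{k<\cf\mu}$ be an
increasing sequence of regular cardinals $\ge\theta$ with limit $\mu$. Write
each $\beta<\lambda$ as an increasing union $\bigcup_k d^k_\beta$ with
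$|d^k_\beta|\le\mu_k$. Enumerate $[\lambda]^{<\mu}$ as
$(b_\gamma)_{\gamma<\lambda}$. By Jensen's $\Box_\mu$ \cite{Je}, there are
clubs $C_\alpha\subseteq\alpha$ of size $<\mu$, for limit $\alpha<\lambda$,
such that $C_\alpha=C_\delta\cap\alpha$ whenever $\alpha<\delta$ is a limit
point of $C_\delta$.

When $|C_\alpha|\le\mu_k$, let $U^k_\alpha$ be the smallest subset of
$\lambda$ which
\begin{itemize}
\item includes $C_\alpha$ and $d^k_\beta$ for all $\beta\in C_\alpha$,
\item is closed under $g$, and
\item includes $b_\gamma$ whenever it contains $\gamma$ and
$|b_\gamma|\le\mu_k$.
\end{itemize}
It has size at most $\mu_k^{<\theta}=\mu_k$. These sets increase with $k$, and
$\alpha\subseteq\bigcup_kU^k_\alpha$. If $\cf\delta=\theta$ and
$|C_\delta|\le\mu_k$, then $U^k_\delta$ is the increasing union of the sets
$U^k_\alpha$, where $\alpha<\delta$ ranges over the limit points of
$C_\delta$. Indeed, $\theta$ is uncountable, and a sequence of length
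$<\theta$ from this union lies in a single term of it.

Now work in $V[H]$. By Proposition~\ref{set}\,a), there are ordinals
$\gamma(\alpha,k)$ and $\gamma(\alpha)$ such that, for all $k$ with
$|C_\alpha|\le\mu_k$,
\[
f[U^k_\alpha\times U^k_\alpha]\subseteq b_{\gamma(\alpha,k)},\quad
|b_{\gamma(\alpha,k)}|\le\mu_k,\quad
\gamma(\alpha,k)\in b_{\gamma(\alpha)},\quad
|b_{\gamma(\alpha)}|\le\theta.
\]
Consider the club of all $\delta$ such that $\gamma(\alpha)<\delta$ and
$\bigcup_kU^k_\alpha\subseteq\delta$ for all limit $\alpha<\delta$. Let
$\delta$ be a point of this club of cofinality $\theta$. Then
$\delta=\bigcup_kU^k_\delta$. As $\cf\mu<\theta$, there is a single $k$, with
$|C_\delta|\le\mu_k$, such that $U=U^k_\delta$ contains $\gamma(\alpha)$ for
cofinally many limit points $\alpha$ of $C_\delta$. For each such $\alpha$ we
get $b_{\gamma(\alpha)}\subseteq U$, hence $\gamma(\alpha,k)\in U$, and hence
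$f[U^k_\alpha\times U^k_\alpha]\subseteq U$. So $U$ is closed under $f$. It
belongs to $V$, is closed under $g$, and is cofinal in $\delta$.\qed

\begin{Thm}\label{everywhere}
For every set or class $X$ of coordinates, $P_X$ forces that $\clubsuit$ holds
everywhere.
\end{Thm}
\prf Let $G$ be generic, let $\lambda$ be regular and uncountable, and let
$E\subseteq\lambda$ be a stationary set of limit ordinals in $V[G]$. By
Proposition~\ref{class} we may assume that $X$ is a set. By
Proposition~\ref{set}\,b), there are $p\in G$ and a set $Z$ which is
$\lambda$-bounded for $p$ such that $E\in V[H]$, where $H=G\re Z$. Put
$Y=X\setminus Z$. Then $G\re Y$ is $P_Y$-generic over $V[H]$.

The set $E$ is stationary in $V[H]$. It suffices to guess on a subset of $E$.
So, applying Fodor's lemma in $V[H]$, we may replace $E$ by a subset which is
stationary in $V[H]$ and falls under one of the following cases.
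\begin{description}
\item[Case I.] All members of $E$ have the same cofinality $\theta<\lambda$.
We put $\rho=\theta^+$.
\item[Case II.] All members of $E$ are regular cardinals. Then $\lambda$ is
Mahlo in $V$, and we put $\rho=\theta=\lambda$.
\end{description}
In both cases $\cf\delta<\rho$ for all $\delta\in E$. Marked conditions will
be those of $P_Y$ for this pair $\theta,\rho$, as computed in $V$.

By Lemma~\ref{count}\,b), $p\re Z$ has at most $\lambda$ extensions in $P_Z$.
So $H$ is coded over $V=L$ by a subset of $\lambda$, and $\Diamond(E)$ holds
in $V[H]$ by Fact~\ref{diamond}. After coding, we obtain in $V[H]$ relations
$R_\delta,B_\delta\subseteq\delta\times\delta$, for $\delta\in E$, such that
for all $R,B\subseteq\lambda\times\lambda$ in $V[H]$ the set of $\delta\in E$
with
\[
R_\delta=R\cap(\delta\times\delta)\quad\mbox{and}\quad
B_\delta=B\cap(\delta\times\delta)\tag{1}
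\]
is stationary in $V[H]$.

Call $x\in V[H]$ {\em suitable for} $\delta$ if it is a cofinal subset of
$\delta$ of order type $\cf\delta$, and there is a sequence
$(\gamma_\eta)_{\eta<\cf\delta}\in V$ of ordinals below $\delta$ such that
\begin{itemize}
\item $(\gamma_\eta,\gamma_{\eta'})\in R_\delta$ whenever $\eta<\eta'$;
\item for each $\beta\in x$ there is $\eta$ with
$(\gamma_\eta,\beta)\in B_\delta$.
\end{itemize}
Working in $V[H]$, let $x_\delta$ be suitable for $\delta$ if there is such a
set. Otherwise let it be any cofinal subset of $\delta$ of order type
$\cf\delta$. We show that $(x_\delta)_{\delta\in E}$ is a
$\clubsuit(E)$-sequence in $V[G]$.

Let $\dot A$ be a $P_X$-name which every condition forces to be unbounded in
$\lambda$. For $q\in P_Y$, write $q\Vdash_H\beta\in\dot A$ if
$r\oplus q\Vdash\beta\in\dot A$ for some $r\in H$. This relation belongs to
$V[H]$. By the genericity of $G\re Y$ over $V[H]$, it is enough to prove:
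\begin{itemize}
\item[(2)] for every $q_0\in P_Y$ there are $q\le q_0$ and $\delta\in E$ such
that $q\Vdash_H\beta\in\dot A$ for all $\beta\in x_\delta$.
\end{itemize}

Fix $q_0$. By Lemma~\ref{stable} and the genericity of $H$, there are
$r^*\in H$ below $p\re Z$ and $q^*\le q_0$ such that $r^*\oplus q^*$ has the
property $(\dagger)$. Let $S=\{r\in P_Z:r\le r^*\}$, so that $|S|\le\lambda$.
Let $m^*$ be a marked condition with $p_{m^*}=q^*$.

\begin{Claim}\label{step}
For all $r\in S$, $m\le_hm^*$ and $\alpha<\lambda$ there are $r'\le r$,
$m'\le_hm$ and $\beta\ge\alpha$ such that
$r'\oplus p_{m'}\Vdash\beta\in\dot A$.
\end{Claim}
\prfC Apply $(\dagger)$ to $v=r\oplus p_m$ and $W=Z(m)$. We obtain
$r'\oplus q'\le v$ which forces some $\beta\ge\alpha$ into $\dot A$, where
$q'$ agrees with $p_m$ on $Z(m)$. Lemma~\ref{extend} gives $m'\le_hm$ with
$p_{m'}\le q'$.\qedC

Fix in $V$ a choice of $(r',m',\beta)$ for each $(r,m,\alpha)$.

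\begin{Claim}\label{suitable}
There is a sequence $(m_\gamma)_{\gamma<\lambda}\in V$ of marked conditions
$\le_hm^*$ with the following property. Put
\[
R=\{(\gamma,\gamma'):m_{\gamma'}\le_hm_\gamma\},\qquad
B=\{(\gamma,\beta):p_{m_\gamma}\Vdash_H\beta\in\dot A\}.
\]
Then there is a club $C\subseteq\lambda$ in $V[H]$ such that every
$\delta\in C\cap E$ satisfying {\rm (1)} has a suitable set.
\end{Claim}
\prfC Case I. Work first in $V$. Close $\{m^*\}$ under the chosen maps
$m\mapsto m'$, for all $r\in S$ and $\alpha<\lambda$, and under a choice of
lower bounds for $\le_h$-decreasing sequences of length $<\theta$. Since
$\lambda^{<\theta}=\lambda$, the closure can be enumerated as
$(m_\gamma)_{\gamma<\lambda}$. Let $g:{}^{<\theta}\lambda\to\lambda$ send the
indices of each such decreasing sequence to the index of a lower bound.

For fixed $\gamma$ and $\alpha$, the conditions $r'$ chosen for
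$(r,m_\gamma,\alpha)$, as $r$ ranges over $S$, are dense below $r^*$. So one
of them is in $H$. Hence there are functions
$f,h:\lambda\times\lambda\to\lambda$ in $V[H]$ such that
\[
m_{f(\gamma,\alpha)}\le_hm_\gamma,\qquad h(\gamma,\alpha)\ge\alpha,\qquad
(f(\gamma,\alpha),h(\gamma,\alpha))\in B.
\]
Let $C$ be the club from Lemma~\ref{traces}, intersected with the club of
closure points of $h$. Let $\delta\in C\cap E$ satisfy (1), and let $U\in V$
be a cofinal subset of $\delta$ closed under $f$ and $g$.

Preorder $U$ by letting $\gamma'$ be below $\gamma$ when
$m_{\gamma'}\le_hm_\gamma$. This preordering is in $V$. By closure under $g$,
its decreasing sequences of length $<\theta$ in $V$ have lower bounds. By
closure under $f$, for each $\alpha\in U$ the set
\[
D_\alpha=\{\gamma\in U:(\gamma,\beta)\in B\mbox{ for some }
\beta\in[\alpha,\delta)\}
\]
is dense. Apply Proposition~\ref{set}\,c) to $P_Z$ and to these sets, with
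$\alpha$ ranging over a cofinal subset of $U$ of size $\theta$. We obtain a
decreasing sequence $(\gamma_\eta)_{\eta<\theta}\in V$ such that
$\{\beta<\delta:\exists\eta\ (\gamma_\eta,\beta)\in B\}$ is cofinal in
$\delta$. Any cofinal subset of this set of order type $\theta$ in $V[H]$ is
suitable.

Case II. In $V$, enumerate $S\times\lambda$ as
$(r_\gamma,\alpha_\gamma)_{\gamma<\lambda}$. We construct a
$\le_h$-decreasing sequence. At stage $\gamma$, use Lemma~\ref{closed} to find
a lower bound $m\le_hm^*$ of the earlier terms, and let $m_\gamma$ be the
marked condition $m'$ chosen for $(r_\gamma,m,\alpha_\gamma)$. By the
genericity of $H$, for each $\alpha<\lambda$ there is $(\gamma,\beta)\in B$
with $\beta\ge\alpha$. Let $C$ be the club of all $\delta$ such that, for each
$\alpha<\delta$, there is such a pair in $\delta\times\delta$. If
$\delta\in C\cap E$ satisfies (1), then
$\{\beta<\delta:\exists\gamma<\delta\ (\gamma,\beta)\in B\}$ is cofinal in the
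regular cardinal $\delta$. It is suitable, as witnessed by
$\gamma_\eta=\eta$.\qedC

Choose $\delta\in C\cap E$ satisfying (1). By Claim~\ref{suitable},
$x_\delta$ is suitable. Let $(\gamma_\eta)_{\eta<\cf\delta}$ be a witness.
Then $(m_{\gamma_\eta})_{\eta<\cf\delta}$ is a $\le_h$-decreasing sequence in
$V$ of length $<\rho$. By Lemma~\ref{closed} it has a lower bound $m$. We have
$p_m\le q^*\le q_0$, and $p_m\Vdash_H\beta\in\dot A$ for every
$\beta\in x_\delta$. This proves (2).\qed

We can now put the pieces together.

\begin{Thm}\label{main}
Assume $V=L$, and let $\Phi$ be an Easton function. There is a cofinality
preserving class-generic extension satisfying {\rm ZFC} in which
\begin{itemize}
\item[{\rm a)}] $2^\nu=\Phi(\nu)$ for every regular $\nu$;
\item[{\rm b)}] $\MAC$ holds;
\item[{\rm c)}] $\clubsuit(E)$ holds for every regular uncountable $\lambda$
and every stationary set $E\subseteq\lambda$ of limit ordinals.
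\end{itemize}
\end{Thm}
\prf Force with $P_X$, where
$X=\{(\tau,\alpha):\tau\mbox{ is regular and }\alpha<\Phi(\tau)\}$. For each
regular $\nu$ we have $|X_{\le\nu}|=\Phi(\nu)$. Apply
Propositions~\ref{class} and~\ref{arith} and Theorem~\ref{everywhere}.\qed

\begin{Cor}\label{cont}
Assume $V=L$, and let $\kappa$ be a cardinal of uncountable cofinality. Some
cofinality preserving set forcing forces $2^{\aleph_0}=\kappa$, $\MAC$, and
that $\clubsuit$ holds everywhere. In particular, if {\rm ZFC} is consistent,
then so is {\rm ZFC} $+$ $\MAC$ $+$ $2^{\aleph_0}>\aleph_2$ $+$ ``$\clubsuit$
holds everywhere''.
\end{Cor}
\prf Argue in the same way with $X=\{\omega\}\times\kappa$.\qed

Theorem~\ref{main} settles the behaviour of the continuum function at regular
cardinals. Since its models are generic extensions of $L$, it says nothing
about the following.

\begin{Problem}
Is it consistent, relative to large cardinals, that $\clubsuit$ holds
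everywhere while the singular cardinal hypothesis fails?
\end{Problem}

\end{document}
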